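\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pC}{p_{\mathrm C}}

\begin{document}

\title[A short nonexistence proof for damped wave equations]
{A short proof of nonexistence\\ for damped wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the nonexistence theorem of D'Abbicco and Lucente for the semilinear wave equation with time-dependent speed and damping, critical exponent included. Earlier proofs compare the damping pointwise, from both sides, with a solution of the adjoint equation. We replace this analysis by two elementary identities. They need only a one-sided bound on the derivative of the damping, so the theorem also extends to a larger class of coefficients.
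\end{abstract}

\keywords{semilinear equations, damped wave equations, critical exponent, test function method}
\subjclass[2020]{35L71, 35B33, 35B44}
\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}-a(t)\Delta u+b(t)u_t=f(t,x)\,|u|^p, & t\ge0,\ x\in\R^n,\\
u(0,x)=u_0(x),\\
u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
where $b$ and $f$ are positive and $p>1$. The question is for which $p$ a sign condition on the data, however small they are, rules out global solutions.

For $a=b=f=1$ the threshold is $1+2/n$, by Todorova and Yordanov~\cite{TY}, and Zhang~\cite{Z} proved nonexistence at the threshold itself. Lin, Nishihara and Zhai~\cite{LNZ} found the same exponent for $b(t)=b_0(1+t)^{-\kappa}$ with $|\kappa|<1$. Global existence for more general effective damping is studied in~\cite{DLR}. The nonexistence theorem for variable $a$, $b$ and $f$ is due to D'Abbicco and Lucente~\cite[Theorem~1]{DL}.

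When $a=f=1$, Ikeda, Sobajima and Wakasugi~\cite{ISW} gave a shorter argument, which also bounds the lifespan. They assume $\limsup_{t\to\infty}|b'|/b^2<1$ and $1/b\notin L^1(0,\infty)$. Theirs is the simplest earlier proof that we know for general damping, and it is the closest to ours. A time-dependent mass has recently been included in~\cite{PCT}.

Solutions are understood as follows. Put
\[ L^*\Phi:=(\Phi_t-b\Phi)_t-a\Delta\Phi. \]

\begin{Def}\label{Def:weak}
Let $b\in C^1([0,\infty))$ and $u_0,u_1\in L^1_\loc(\R^n)$. A real function $u$ is a \emph{global weak solution} of~\eqref{eq:CP} if $u$, $au$ and $f|u|^p$ belong to $L^1_\loc([0,\infty)\times\R^n)$ and
\begin{equation}\label{eq:weak}
\iint f|u|^p\Phi+\int_{\R^n}\bigl(u_1\Phi-u_0(\Phi_t-b\Phi)\bigr)\big|_{t=0}\,dx=\iint u\,L^*\Phi
\end{equation}
for all $\Phi\in C_c^\infty([0,\infty)\times\R^n)$.
\end{Def}

This is the definition in~\cite{DL}, except that we do not ask $a$ and $f$ to be locally bounded. By mollification, \eqref{eq:weak} remains true for $\Phi\in C^2_c([0,\infty)\times\R^n)$.

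\begin{Hyp}\label{Hyp:b}
The function $b\in C^1([0,\infty))$ is positive, and
\begin{gather}
\liminf_{t\to\infty}\frac{b'(t)}{b(t)^2}>-1,\label{eq:b1}\\
1/b\notin L^1(0,\infty).\label{eq:b2}
\end{gather}
\end{Hyp}

\begin{Def}
We set
\[ B(t):=\int_0^t\frac{d\tau}{b(\tau)},\qquad
\beta(t):=\exp\Bigl(-\int_0^tb(\tau)\,d\tau\Bigr),\qquad
\hat b_1:=\Bigl(\int_0^\infty\beta(\tau)\,d\tau\Bigr)^{-1}. \]
The last integral is finite by Lemma~\ref{Lem:g} below.
\end{Def}

\begin{Thm}\label{Thm:main}
Assume Hypothesis~\ref{Hyp:b}. Let $\alpha<1$, $\gamma>-1$, $\delta\in\R$, and suppose that
\[ |a(t)|\lesssim B(t)^{-\alpha},\qquad f(t,x)\gtrsim B(t)^\gamma|x|^\delta. \]
Let $p_{\min}<p\le\pC$, where
\begin{equation}\label{eq:p}
p_{\min}:=1+\max\Bigl\{\frac{[\gamma+\alpha]^+}{1-\alpha},\frac{[\delta]^+}{n}\Bigr\},\qquad
\pC:=1+\frac{2(1+\gamma)}{n(1-\alpha)}+\frac\delta n.
\end{equation}
If $u_0,u_1\in L^1(\R^n)$ and
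\begin{equation}\label{eq:data}
\int_{\R^n}(u_1+\hat b_1u_0)\,dx>0,
\end{equation}
then \eqref{eq:CP} has no global weak solution.
\end{Thm}

\begin{Rem}
Theorem~\ref{Thm:main} contains \cite[Theorem~1]{DL}. There $a>0$, and \eqref{eq:b2} is replaced by
\begin{equation}\label{eq:DL}
\limsup_{t\to\infty}\frac{tb'(t)}{b(t)}<1.
\end{equation}
Under~\eqref{eq:DL} the function $b(t)/t$ is eventually decreasing, so \eqref{eq:b2} holds.
\end{Rem}

\begin{Example}
If $a=f=1$, the range is $1<p\le1+2/n$. Here \eqref{eq:b2} cannot be dropped. Indeed, if $1/b\in L^1(0,\infty)$ and $(n-2)p<n+2$, then all sufficiently small data in $H^1\times L^2$ give global solutions~\cite{IW}.
\end{Example}

The proof uses the test function method, and several of its ingredients are known. The multiplier $g$, a positive solution of $g'=bg-1$, comes from~\cite{LNZ,DL}. Cutting off in the variable $G=\int_0^tg$, and the bound $g^2\lesssim1+G$, come from~\cite{ISW}. Powers of cutoff functions are used as by Mitidieri and Pohozaev~\cite{MP}, and the final limit is taken as in~\cite{Z,DL}.

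What is new is the treatment of the damping. The proofs in~\cite{DL,ISW} estimate $tb(t)$ from below, deduce a decay rate for $\beta$, show that $\beta/b\to0$, and use a two-sided bound on $b'/b^2$ to reach $g\approx1/b$. We need none of these steps. The bound $g\gtrsim1/b$ may even fail under Hypothesis~\ref{Hyp:b} (Example~\ref{Ex:stairs}). Its integrated form $G\gtrsim B$ is enough, and it follows from a single identity.

In addition, all terms produced by the cutoff are bounded by one expression. The three integrals estimated in~\cite{DL} thus become one, and the doubling properties of $b$ and $B$, the relation $B\approx t/b$ and the case distinction used there disappear. We also do without the differential inequality in the scaling parameter used in~\cite{ISW}; accordingly, we make no claim about the lifespan.

The paper is arranged as follows. In Section~\ref{sec:method} we prove nonexistence with the assumptions expressed through $G$. In Section~\ref{sec:proof} we show that $G\approx B$, deduce Theorem~\ref{Thm:main}, and give two examples. No outside result is used in the proofs.

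\subsection{Notation}
\begin{itemize}
\item[-] All functions are measurable, and inequalities hold almost everywhere.
\item[-] $X\lesssim Y$ means $X\le CY$ with $C$ independent of $t$, $x$ and $R$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$.
\item[-] $p'=p/(p-1)$ and $[r]^+=\max\{r,0\}$.
\item[-] $\iint$ is the integral in $dx\,dt$, over $[0,\infty)\times\R^n$ if no domain is shown.
\end{itemize}

\section{The test function argument}\label{sec:method}

\begin{Thm}\label{Thm:G}
Let $b\in C^1([0,\infty))$, and let $g\in C^2([0,\infty))$ be positive, with
\[ g'=bg-1,\qquad \sup|g'|<\infty,\qquad G(t):=\int_0^tg(\tau)\,d\tau\to\infty\quad\text{as }t\to\infty. \]
Suppose that $|a|\lesssim G^{-\alpha}$ and $f\gtrsim G^\gamma|x|^\delta$, with $\alpha,\gamma,\delta,p$ as in Theorem~\ref{Thm:main}. If $u_0,u_1\in L^1(\R^n)$ and
\[ D:=\int_{\R^n}(u_0+g(0)u_1)\,dx>0, \]
then \eqref{eq:CP} has no global weak solution.
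\end{Thm}

\begin{proof}
Fix a smooth function $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $\psi(s,y):=\bigl(\eta(s)\eta(|y|)\bigr)^{2p'}$. Since $2p'-2=2p'/p>0$, we have $\psi\in C^2$ and
\begin{equation}\label{eq:psi}
|\psi_s|+|\psi_{ss}|+|\Delta\psi|\lesssim\psi^{1/p}.
\end{equation}
For $R\ge1$ let
\[ T:=R^{2/(1-\alpha)},\qquad \psi_R(t,x):=\psi\Bigl(\frac{G(t)}T,\frac xR\Bigr),\qquad \Phi:=g\,\psi_R. \]
Then $\Phi\in C^2$ is supported in the compact set $Q_R:=\{G(t)\le T,\ |x|\le R\}$, and $\psi_R=1$ on $Q_R^\sharp:=\{G(t)\le T/2,\ |x|\le R/2\}$. From $g'-bg=-1$ we obtain
\begin{align}
\Phi_t-b\Phi&=-\psi_R+\frac{g^2}{T}\psi_s,\label{eq:first}\\
L^*\Phi&=g\Bigl(\frac{2g'-1}{T}\psi_s+\frac{g^2}{T^2}\psi_{ss}-\frac a{R^2}\Delta\psi\Bigr),\label{eq:second}
\end{align}
with the derivatives of $\psi$ evaluated at $(G(t)/T,x/R)$.

The first two terms in~\eqref{eq:second} vanish unless $T/2\le G\le T$. In that range
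\[ g^2=g(0)^2+2\int_0^tg'g\,d\tau\lesssim1+G\lesssim T,
\qquad \frac1T=\frac{T^{-\alpha}}{R^2}\approx\frac{G^{-\alpha}}{R^2}. \]
Hence, by~\eqref{eq:psi}, all three terms obey the same bound:
\begin{equation}\label{eq:majorant}
|L^*\Phi|\lesssim R^{-2}\,g\,G^{-\alpha}\,\psi_R^{1/p}\;\mathbf 1_{Q_R\setminus Q_R^\sharp}.
\end{equation}

Suppose that $u$ is a global weak solution, and set
\[ I_R:=\iint gf|u|^p\psi_R<\infty,\qquad I_R^\sharp:=\iint_{Q_R\setminus Q_R^\sharp}gf|u|^p\psi_R\le I_R. \]
By~\eqref{eq:first} and $\psi_s(0,\cdot)=0$, the data term in~\eqref{eq:weak} equals
\[ D_R:=\int_{\R^n}(u_0+g(0)u_1)\,\psi(0,x/R)\,dx, \]
which tends to $D$ as $R\to\infty$. Now \eqref{eq:weak}, \eqref{eq:majorant} and H\"older's inequality give
\[ I_R+D_R\lesssim(I_R^\sharp)^{1/p}K_R^{1/p'},\qquad
K_R:=R^{-2p'}\iint_{Q_R}g\,G^{-\alpha p'}f^{-\frac1{p-1}}. \]
Use the lower bound on $f$ and substitute $s=G(t)$, $ds=g\,dt$:
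\[ K_R\lesssim R^{-2p'}\int_0^Ts^{-\frac{\alpha p+\gamma}{p-1}}\,ds\int_{|x|\le R}|x|^{-\frac\delta{p-1}}\,dx. \]
Both integrals converge, because $p>p_{\min}$ gives $\alpha p+\gamma<p-1$ and $\delta<n(p-1)$. As $R^2=T^{1-\alpha}$ and $p\le\pC$, we find
\[ K_R\lesssim T^{-\frac{1+\gamma}{p-1}}R^{\,n-\frac\delta{p-1}}=R^{\frac{n(p-\pC)}{p-1}}\le1. \]
Therefore, with $C$ independent of $R$,
\begin{equation}\label{eq:key}
I_R+D_R\le C\,(I_R^\sharp)^{1/p}.
\end{equation}

For large $R$ we have $D_R>0$, so $I_R\le CI_R^{1/p}$, that is, $I_R\le C^{p'}$. By Fatou's lemma, $gf|u|^p$ is integrable on $[0,\infty)\times\R^n$. The sets $Q_R^\sharp$ exhaust this half-space, so $I_R^\sharp\to0$. Then \eqref{eq:key} yields $D\le0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}\label{sec:proof}

Everything that we need about the damping is in the following lemma.

\begin{Lem}\label{Lem:g}
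Let $b\in C^1([0,\infty))$ be positive and satisfy~\eqref{eq:b1}. Then $\beta\in L^1(0,\infty)$, and
\[ g(t):=\frac1{\beta(t)}\int_t^\infty\beta(\tau)\,d\tau \]
is a positive $C^2$ solution of $g'=bg-1$. Moreover, $g'$ is bounded and $G\approx B$ on $(0,\infty)$.
\end{Lem}

\begin{proof}
Put $h:=1/b$. Condition~\eqref{eq:b1} says that $h'\le1-\varepsilon$ on $[t_0,\infty)$ for some $\varepsilon,t_0>0$. On this interval
\begin{equation}\label{eq:id1}
-(h\beta)'=(1-h')\beta\ge\varepsilon\beta.
\end{equation}
Since $h\beta>0$, integration gives $\varepsilon\int_t^\infty\beta\,d\tau\le h(t)\beta(t)$ for $t\ge t_0$. Thus $g$ is well defined, and $g'=bg-1$ by differentiation; in particular $g\in C^2$. The same inequality reads $bg\le1/\varepsilon$ on $[t_0,\infty)$, so $bg$ is bounded on $[0,\infty)$ by continuity. Hence $g'$ is bounded and $G\lesssim B$.

For the converse, note that $hg'=g-h$, that is,
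\begin{equation}\label{eq:id2}
h+(hg)'=(1+h')g.
\end{equation}
The function $h'$ is bounded above and $hg>0$, so integration gives
\[ B(t)\le CG(t)+h(0)g(0). \]
Hence $B\lesssim G$ for $t\ge1$, where $G(t)\ge G(1)>0$. On $[0,1]$ we have $h\lesssim g$ by continuity, so $B\lesssim G$ there too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Take $g$ from Lemma~\ref{Lem:g}. Since $G\approx B$, condition~\eqref{eq:b2} gives $G\to\infty$, and the bounds on $a$ and $f$ hold with $G$ in place of $B$. Since $g(0)=1/\hat b_1$, condition~\eqref{eq:data} is $D>0$. Theorem~\ref{Thm:G} applies.
\end{proof}

\subsection{Examples for the damping term}

The examples below are not part of the proof. They show that two estimates used in earlier arguments are not available here.

\begin{Example}\label{Ex:stairs}
Every positive nondecreasing $b\in C^1$ with $1/b\notin L^1(0,\infty)$ satisfies Hypothesis~\ref{Hyp:b}. Choose a positive nondecreasing $b\in C^1$ with
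\[ b(t)=j!\quad\text{for}\quad (j-1)!+\frac1{j!}\le t\le j!,\qquad j\ge3. \]
Each of these intervals contributes at least $1/2$ to the integral of $1/b$, so Theorem~\ref{Thm:main} applies. On the other hand, $b(t)\ge(j+1)!$ for $t\ge j!+1/(j+1)!$. Hence $g(j!)\le2/(j+1)!$, and $b(j!)g(j!)\to0$. So $g\gtrsim1/b$ is false. By the mean value theorem applied to $1/b$, the ratio $b'/b^2$ is unbounded above, and this damping is covered by neither \cite{DL} nor~\cite{ISW}.
\end{Example}

\begin{Example}
In Section~3 of the arXiv version of~\cite{DL}, the bound $b'/b\ge-M/t$ for large $t$ is inferred from \eqref{eq:b1} and~\eqref{eq:DL}, and its consequence $b(2t)\approx b(t)$ is then used. Neither follows from these assumptions. Let $k:[0,\infty)\to[0,1/2]$ be continuous, equal to $1/2$ on the intervals $[j!,\,2\cdot j!]$, $j\ge3$, and equal to $0$ at distance at least $1$ from their union. Define
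\[ \frac1{b(t)}:=1+\int_0^tk(\tau)\,d\tau. \]
Then $-1/2\le b'/b^2\le0$, so \eqref{eq:b1} and \eqref{eq:DL} hold. However, $1/b(j!)\lesssim(j-1)!$ and $1/b(2\cdot j!)\ge j!/2$, whence $b(2\cdot j!)/b(j!)\to0$. The proof above does not use these estimates, and it confirms the theorem of~\cite{DL} as stated.
\end{Example}

\end{document}
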